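\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{problem}[equation]{Problem}
\newtheorem{rw}[equation]{The Ryll--Wojtaszczyk Theorem}
\newtheorem{sidak}[equation]{\v Sid\'ak's Inequality}
\newtheorem{gordon}[equation]{Gordon's Theorem}
\newtheorem{wick}[equation]{Wick's Formulas}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pol}{\mathcal P}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\begin{document}

\title[The Ryll--Wojtaszczyk Constant]{On the Ryll--Wojtaszczyk Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

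\begin{abstract}
Let $\kappa(n,d)$ be the least value of $\norm f_\infty/\norm f_2$ over
homogeneous polynomials $f$ of degree $d$, with norms taken on the unit
sphere of $\C^n$. Ryll and Wojtaszczyk proved in 1983 that
$\kappa(n,d)\le 2^n/\sqrt\pi$ in every degree. We show that
\[
\sqrt{n/e}\le\kappa(n,d)\lesssim\sqrt{n\log(1+\min(n,d))},
\]
with an absolute implied constant. Thus the best constant in their theorem
is $n^{1/2+o(1)}$. A polynomial obeying the upper bound exists in every
subspace of half the dimension, and for this stronger statement we prove
that the upper bound has the exact order for all $n$ and $d$. For $\kappa$
itself the logarithmic gap remains. The bounds on $\kappa$ extend, with
absolute constants, to the highest weight orbit of every irreducible
representation of a compact semisimple group. This determines, up to a
logarithm, how small the best overlap of a unit vector with a Slater
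determinant or a pure spinor can be.
\end{abstract}

\maketitle

\section{The Ryll--Wojtaszczyk Problem}

For $n\ge2$ and $d\ge1$, let $\Pol_d$ be the space of holomorphic
homogeneous polynomials of degree $d$ on $\C^n$. Its dimension is
\[
N_d=\binom{n-1+d}{d}.
\]
We take $L^q$ norms with respect to the invariant probability measure
$\sigma$ on the unit sphere, and set
\[
\kappa(n,d)=\min_{0\ne f\in\Pol_d}\frac{\norm f_\infty}{\norm f_2}.
\]
The following theorem \cite{RW} says that there are flat polynomials of
every degree.

\begin{rw}
For all $n$ and $d$ we have $\kappa(n,d)\le 2^n/\sqrt\pi$.
\end{rw}

These polynomials are a basic tool of function theory in the ball, notably
in the construction of inner functions \cite{Al,Ru}. See \cite{Ka,Sh} for
related constructions. The same quantity occurs in the study of tensors,
where $\kappa(n,d)N_d^{-1/2}$ is the best rank one approximation ratio of
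complex symmetric tensors. In physical terms, it gives the largest geometric
entanglement of $d$ bosons in $n$ modes. We are concerned with the size of
the constant.

\begin{problem}
How fast does $\sup_d\kappa(n,d)$ grow with the dimension $n$?
\end{problem}

The proof in \cite{RW} goes through the projection constant of $\Pol_d$,
which tends to $2^{n-1}$ as $d\to\infty$. We know of no earlier bound that
is uniform in $d$ and subexponential in $n$. Random polynomials give
$\kappa(n,d)\lesssim\sqrt{n\log d}$ for $d\ge3$, by a theorem of Kozhasov
and Tonelli-Cueto \cite{KT}; see also Friedland and Kemp \cite{FK}. This
bound deteriorates as the degree grows. The lower bound recorded in
\cite{KT} amounts to
\[
\kappa(n,d)^2\ge\max\bigl(1,\ N_d\,n^{1-d}\bigr).
\]
For large $d$ this is the trivial inequality $\norm f_\infty\ge\norm f_2$.

Our main result is that the growth exponent is $1/2$. Throughout the paper,
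the constants implied by $\lesssim$ and $\simeq$ are absolute.

\begin{theorem}\label{t.main}
For all $n\ge2$ and $d\ge1$,
\begin{equation}\label{e.main}
\sqrt{n/e}\le\kappa(n,d)\lesssim\sqrt{n\log(1+\min(n,d))}.
\end{equation}
Moreover, every nonzero $f\in\Pol_d$ satisfies
\begin{equation}\label{e.linear}
\frac{\norm f_q}{\norm f_2}\ge\frac1{\sqrt e}\,
\frac{\norm{z_1}_q}{\norm{z_1}_2},\qquad 2\le q\le\infty,
\end{equation}
and for $2\le q\le n$ the minimum of the left side is $\simeq\sqrt q$.
\end{theorem}

By \eqref{e.linear}, no homogeneous polynomial is much flatter than a linear
one. We do not know whether the logarithm in \eqref{e.main} is needed. We
can decide this question for the version of the problem in which $f$ must
also satisfy prescribed linear conditions. Put
\[
\kappa^*(n,d)=\sup_{\substack{E\subset\Pol_d\\ \dim E\ge N_d/2}}\
\min_{0\ne f\in E}\frac{\norm f_\infty}{\norm f_2},
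\]
where $E$ runs over complex subspaces. Thus $1/\kappa^*$ is the Gelfand
width of index $\lfloor N_d/2\rfloor$, measured in $L^2$, of the $L^\infty$
unit ball of $\Pol_d$. Clearly $\kappa\le\kappa^*$.

\begin{theorem}\label{t.half}
For all $n\ge2$ and $d\ge1$,
\[
\kappa^*(n,d)\simeq\sqrt{n\log(1+\min(n,d))}.
\]
\end{theorem}

The estimate \eqref{e.main} is an instance of a general fact. Let $G$ be a
compact connected semisimple Lie group, and let $V$ be a nontrivial
irreducible unitary representation of dimension $N$, with unit highest weight
vector $v$. The orbit $X=Gv$ projects onto a smooth projective variety in
$\mathbb P(V)$. Write $D$ for the complex dimension of this variety and
$\Delta$ for its degree. We regard a linear functional $f\in V^*$ as a
function on $X$, take $L^q$ norms with respect to the invariant probability
measure, and define $\kappa(V)$ and $\kappa^*(V)$ as above.

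\begin{theorem}\label{t.general}
For every such $G$ and $V$,
\begin{equation}\label{e.general}
\frac{D+1}{48^2}\le\kappa(V)^2\le\kappa^*(V)^2
\lesssim D+\log^+\frac{\Delta}{N}\lesssim D\log(1+D).
\end{equation}
\end{theorem}

The outer terms depend on the group and the weight only through $D$. Here
are two special cases.

\begin{corollary}\label{c.fermion}
Let $\omega(V)=\min_{\abs\psi=1}\max_{x\in X}\abs{\ip x\psi}^2$.
\begin{enumerate}
\item If $V=\Lambda^d\C^n$ with $1\le d\le n/2$, so that $X$ consists of the
unit simple $d$-vectors, or Slater determinants, then
\[
d(n-d)\lesssim\binom nd\,\omega(V)\lesssim d(n-d)\log(1+d).
\]
\item If $V$ is a half-spin representation of $\operatorname{Spin}(2n)$ with
$n\ge3$, so that $X$ consists of the unit pure spinors, then
\[
n^2\lesssim2^n\omega(V)\lesssim n^2\log n.
\]
\end{enumerate}
\end{corollary}

The first of these is the complex analogue of comparing the comass of a form
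with its Euclidean norm \cite[1.8.1]{Fe}. Our proof uses complex scalars
essentially, and it does not cover real forms.

The lower bounds rest on a Bernstein inequality with an absolute constant:
the gradient of $f$ along the cone over $X$ is $\lesssim\norm f_\infty$. The
mean square of this gradient is $(D+1)\norm f_2^2$, which gives a gain of
$\sqrt D$ over the trivial bound. The same inequality produces a norming set
whose size exceeds $N$ by a factor bounded in terms of $D$ alone. This is
why the upper bounds are uniform in the degree.

\section{Notations and Gaussian Inequalities}

Let $\mathfrak g$ be the complexified Lie algebra of $G$, and let
$A\mapsto A^*$ be the conjugate linear map which becomes the adjoint in
unitary representations. Normalize the invariant bilinear form
$(\cdot,\cdot)$ so that the long roots of each simple factor have squared
length $2$. Then every root has squared length between $2/3$ and $2$. Put
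$\abs A^2=(A,A^*)$. For a weight $\mu$, let $H_\mu$ be the element of the
Cartan subalgebra dual to $\mu$. Choose unit root vectors $E_\alpha$ with
\[
E_\alpha^*=E_{-\alpha},\qquad [E_\alpha,E_{-\alpha}]=H_\alpha.
\]

Let $\lambda$ be the highest weight of $V$, let $\rho$ be half the sum of
the positive roots, and let $\Phi$ be the set of positive roots $\alpha$ with
$(\lambda,\alpha)>0$. Integrality of $\lambda$ gives
\begin{equation}\label{e.third}
(\lambda,\alpha)\ge\tfrac13,\qquad\alpha\in\Phi.
\end{equation}
For positive $\alpha$, the vectors $E_{-\alpha}v$ are orthogonal to $v$ and
to each other, and $\abs{E_{-\alpha}v}^2=(\lambda,\alpha)$.

The cone $\mathcal C=\{tx: t>0,\ x\in X\}$ is the orbit of $v$ under the
complexified group. It is a connected, closed complex submanifold of
$V\setminus\{0\}$. Its tangent space at $tgv$ is $gT$, where
\[
T=\C v\oplus\operatorname{span}\{E_{-\alpha}v:\alpha\in\Phi\}.
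\]
Thus $D=\#\Phi$ and $\dim T=D+1$. Weyl's dimension formula and the degree
formula of Borel and Hirzebruch \cite{BH} read
\begin{equation}\label{e.weyl}
N=\prod_{\alpha\in\Phi}\frac{(\lambda+\rho,\alpha)}{(\rho,\alpha)},
\qquad
\Delta=D!\prod_{\alpha\in\Phi}\frac{(\lambda,\alpha)}{(\rho,\alpha)}.
\end{equation}
Let $b$ be the volume of the unit ball of $\R^{2D+2}$. The degree of an
algebraic cone is also its volume density \cite{Ch}:
\begin{equation}\label{e.cone}
\operatorname{Vol}\{y\in\mathcal C:\abs y<R\}=\Delta\,b\,R^{2D+2}.
\end{equation}
By Schur orthogonality, for every unit vector $u\in V$ and every $f\in V^*$,
\begin{equation}\label{e.schur}
\int_G\abs{f(gu)}^2\,dg=\frac{\abs f^2}{N}=\norm f_2^2.
\end{equation}

We call the choice $G=SU(n)$, $V=\operatorname{Sym}^d\C^n$ the
\emph{polynomial case}. Here $X=\{z^{\otimes d}:\abs z=1\}$, $V^*=\Pol_d$,
$D=n-1$ and $\Delta=d^{n-1}$. The orthogonal projection $P$ of
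$L^2(\sigma)$ onto $\Pol_d$ has kernel $N_d\ip zw^d$, and
\begin{equation}\label{e.moment}
\int\abs{z_1}^{2k}\,d\sigma=\frac1{N_k},\qquad k\ge1.
\end{equation}

We need three standard Gaussian facts. They can be found in \cite{Si},
\cite{Go} and \cite[Chapter 3]{Ja} respectively.

\begin{sidak}
The standard Gaussian measure of a finite intersection of origin-symmetric
slabs in $\R^m$ is at least the product of their measures.
\end{sidak}

\begin{gordon}
Let $S$ be a nonempty closed subset of the unit sphere of $\R^m$, let
$\Gamma$ be a standard Gaussian vector in $\R^m$, and let $k\ge1$. If
\[
\E\sup_{x\in S}\ip x\Gamma<\frac k{\sqrt{k+1}},
\]
then some subspace of codimension at most $k$ is disjoint from $S$.
\end{gordon}

\begin{wick}
There are polynomials $W_k(\xi)$ in $\xi$ and $\bar\xi$, with
$W_0(\xi)=\xi$, such that
\begin{equation}\label{e.wick1}
\frac{\xi\abs\xi^{2L}}{(L+1)!}
=\sum_{k=0}^L\binom Lk\frac{W_k(\xi)}{(k+1)!},\qquad L\ge0.
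\end{equation}
If $(\xi,\eta)$ is a circularly symmetric complex Gaussian vector with
$\E\abs\xi^2=\E\abs\eta^2=1$ and $\E\,\xi\bar\eta=K$, then
\begin{equation}\label{e.wick2}
\E\,W_k(\xi)\overline{W_l(\eta)}
=\delta_{kl}\,(k+1)!\,k!\,K\abs K^{2k}.
\end{equation}
\end{wick}

The polynomial $W_k$ is the Wick product of $k+1$ copies of $\xi$ and $k$
copies of $\bar\xi$.

\section{Proof of the Theorems}

The proofs use three estimates, collected in the next Lemma. The first
bounds the value of $f$ at a tangent vector by its values on $X$. The second
provides the norming set. The third controls the error made by the test
function that we use for Theorem~\ref{t.half}. Set
\[
B=\sqrt e\ \text{ in the polynomial case},\qquad B=48\ \text{ otherwise}.
\]

\begin{lemma}\label{l.main}
For each unit vector $u\in T$ there is a probability measure $\mu_u$ on $X$
such that
\begin{equation}\label{e.bern}
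\abs{f(u)}^2\le B^2\int_X\abs f^2\,d\mu_u,\qquad f\in V^*.
\end{equation}
There is a finite set $Y\subset X$ such that
\begin{equation}\label{e.net}
\#Y\le(4B+1)^{2D+2}\Delta,\qquad
\norm f_\infty\le2\max_Y\abs f\quad\text{for all }f\in V^*.
\end{equation}
If $m=\min(n-1,d)\ge48^4$ and $L=\lfloor\frac1{16}(n-1)\log m\rfloor$, then
\begin{equation}\label{e.sum}
\sum_{k=1}^L\binom Lk^2\frac{N_d}{N_{(k+1)d}}\le\frac1{64}.
\end{equation}
\end{lemma}

We first deduce the Theorems. The Lemma is proved in Section~\ref{s.lemma}.

\begin{proof}[The lower bounds in Theorems \ref{t.main} and \ref{t.general}]
Let $2\le q<\infty$. Apply \eqref{e.bern} to $f\circ g$, use Jensen's
inequality, and integrate over $g\in G$. For each $x\in X$ the point $gx$ is
uniformly distributed on $X$, so
\[
\int_G\abs{f(gu)}^q\,dg\le B^q\norm f_q^q.
\]
Now average over $u$ in the unit sphere of $T$. Let $\zeta_1$ be a
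coordinate function on this sphere, and let $R(g)$ be the norm of the
restriction of $f\circ g$ to $T$. By rotation invariance, the average of
$\abs{f(gu)}^q$ is $\norm{\zeta_1}_q^qR(g)^q$. Summing \eqref{e.schur} over
an orthonormal basis of $T$ gives $\int R^2\,dg=(D+1)\norm f_2^2$. Therefore
\begin{equation}\label{e.lq}
B\norm f_q\ge\norm{\zeta_1}_q\,\norm R_{L^q(G)}
\ge\sqrt{D+1}\,\norm{\zeta_1}_q\,\norm f_2.
\end{equation}
Letting $q\to\infty$, we obtain the same inequality for $q=\infty$. Since
$\norm{\zeta_1}_\infty=1$ and $\norm{\zeta_1}_2=(D+1)^{-1/2}$, this proves
\eqref{e.linear} and the first inequalities in \eqref{e.main} and
\eqref{e.general}.
\end{proof}

\begin{proof}[The upper bounds in all three Theorems]
We use Gluskin's method \cite{Gl} of finding a long vector in an
intersection of slabs. Let $E\subset V^*$ have dimension $N'\ge N/2$, and
let $M=\#Y$. By \eqref{e.net}, restriction to $Y$ is injective on $V^*$, so
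$M\ge N'$.

Let $f$ be a standard Gaussian vector in $(E,\abs\cdot)$, viewed as a real
space of dimension $2N'$. Define $s>0$ by $e^{-s^2/2}=N'/(8M)$. For
$y\in Y$, the variables $\operatorname{Re}f(y)$ and $\operatorname{Im}f(y)$
are centered Gaussians of variance at most one. By \v Sid\'ak's Inequality,
all $2M$ of them lie in $[-s,s]$ with probability at least
\[
\Bigl(1-\frac{N'}{8M}\Bigr)^{2M}\ge e^{-N'/2}.
\]
On the other hand,
\[
\mathbb P\bigl(\abs f^2\le N'/2\bigr)
\le e^{3N'/4}\,\E\,e^{-3\abs f^2/2}
=\bigl(e^{3/4}/4\bigr)^{N'}<e^{-N'/2}.
\]
So some $f\in E$ has $\abs f^2>N/4$ and $\max_Y\abs f^2\le2s^2$. By
\eqref{e.schur} and \eqref{e.net}, this $f$ satisfies
\begin{equation}\label{e.upper}
\frac{\norm f_\infty^2}{\norm f_2^2}\le32s^2\le64\log\frac{16M}{N}
\lesssim D+\log^+\frac\Delta N.
\end{equation}

By \eqref{e.weyl} we have $\Delta/N\le D!$, which completes the proof of
Theorem~\ref{t.general}. In the polynomial case,
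\[
\frac\Delta N=\prod_{i=1}^{n-1}\frac{d\,i}{d+i}\le\min(n,d)^{n-1}.
\]
Hence \eqref{e.upper} gives the upper bounds in \eqref{e.main} and in
Theorem~\ref{t.half}.
\end{proof}

For the next two proofs, take an orthonormal basis $p_1,\dots,p_{N_d}$ of
$\Pol_d$ in $L^2(\sigma)$ and independent standard complex Gaussians
$\xi_j$, normalized by $\E\abs{\xi_j}^2=1$. Define the random polynomial
\begin{equation}\label{e.random}
\varphi=N_d^{-1/2}\sum_j\xi_jp_j,
\qquad\text{so that}\qquad
\E\,\varphi(z)\overline{\varphi(w)}=\ip zw^d.
\end{equation}

\begin{proof}[The last assertion of Theorem~\ref{t.main}]
Let $2\le q\le n$ and $k=\lfloor q/2\rfloor$. By \eqref{e.moment},
\[
\norm{z_1}_q^{2k}\ge\frac1{N_k}\ge\frac{k!}{(2n)^k}
\ge\Bigl(\frac k{2en}\Bigr)^k.
\]
So the right side of \eqref{e.linear} is $\gtrsim\sqrt q$. In the other
direction, $\E\norm\varphi_q^q=\E\abs{\xi_1}^q$, while
$\E\norm\varphi_2^q\ge1$ by Jensen's inequality. Hence some realization has
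\[
\norm\varphi_q/\norm\varphi_2\le(\E\abs{\xi_1}^q)^{1/q}\lesssim\sqrt q.
\qedhere
\]
\end{proof}

\begin{proof}[The lower bound in Theorem~\ref{t.half}]
Let $m=\min(n-1,d)$. If $m<48^4$, the bound follows from
$\kappa^*\ge\kappa\ge\sqrt{n/e}$. Otherwise take $L$ as in
Lemma~\ref{l.main}, and define the test function
\[
\Psi=\frac{\varphi\,\abs\varphi^{2L}}{(L+1)!}.
\]
We will see that $\Psi$ is small in $L^1$, although $P\Psi$ is close to
$\varphi$. First, by the Cauchy--Schwarz inequality,
\begin{equation}\label{e.L1}
\E\norm\Psi_1=\frac{\E\abs{\xi_1}^{2L+1}}{(L+1)!}
\le\frac{\sqrt{L!\,(L+1)!}}{(L+1)!}\le L^{-1/2}.
\end{equation}
Next, put $h=\Psi-\varphi$. By \eqref{e.wick1}, \eqref{e.wick2} and
\eqref{e.random},
\[
\E\,h(w)\overline{h(z)}
=\sum_{k=1}^L\frac1{k+1}\binom Lk^2\ip wz^d\abs{\ip wz}^{2kd}.
\]
Multiply by the kernel $N_d\ip zw^d$ and integrate in $z$ and $w$. By
\eqref{e.moment} and \eqref{e.sum},
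\begin{equation}\label{e.error}
\E\norm{Ph}_2^2
=\sum_{k=1}^L\frac1{k+1}\binom Lk^2\frac{N_d}{N_{(k+1)d}}\le\frac1{64}.
\end{equation}

Consider the set of flat polynomials
\[
S=\bigl\{f\in\Pol_d:\norm f_2=1,\ \norm f_\infty\le\tfrac18\sqrt L\bigr\}.
\]
It suffices to find a complex subspace of dimension at least $N_d/2$ that
misses $S$, so we may assume that $S$ is not empty. For $f\in\Pol_d$ we have
$\ip f\varphi=\ip f\Psi-\ip f{Ph}$. Thus \eqref{e.L1} and \eqref{e.error}
give
\[
\E\sup_{f\in S}\abs{\ip f\varphi}
\le\tfrac18\sqrt L\;\E\norm\Psi_1+\E\norm{Ph}_2\le\tfrac14.
\]
Now $\sqrt{2N_d}\,\varphi$ is a standard Gaussian vector in the real Hilbert
space underlying $\Pol_d$. With $k=\lfloor N_d/2\rfloor\ge N_d/3$,
\[
\tfrac14\sqrt{2N_d}<\sqrt{N_d/6}\le\sqrt{k/2}\le\frac k{\sqrt{k+1}}.
\]
Gordon's Theorem gives a real subspace $E_0$ of real codimension at most $k$
that misses $S$. Then $E=E_0\cap iE_0$ is a complex subspace of complex
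codimension at most $k$ that misses $S$. Consequently
$\kappa^*(n,d)\ge\frac18\sqrt L$, which is the required bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.fermion}]
By \eqref{e.schur} we have $\omega(V)=\kappa(V)^2/N$, so
Theorem~\ref{t.general} applies. For the half-spin representation,
$N=2^{n-1}$ and $D=n(n-1)/2$. For $\Lambda^d\C^n$ we have $D=d(n-d)$, and
\eqref{e.weyl} gives
\[
\frac\Delta N=D!\prod_{i=1}^d\prod_{j=1}^{n-d}\frac1{i+j}
\le\frac{D!}{((n-d)!)^d}\le d^{D}.\qedhere
\]
\end{proof}

\section{The Bernstein Inequality and the Remaining Estimates}
\label{s.lemma}

We prove \eqref{e.bern} by a Cauchy estimate on a holomorphic disc. For
derivatives of homogeneous polynomials this is a classical device; see
Harris \cite{Ha}. The main task is to find discs whose size does not depend
on the group or the weight.

\begin{lemma}\label{l.disc}
Let $u'\in T$ be a unit vector orthogonal to $v$. There is an entire map
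$\gamma:\C\to\mathcal C$ such that
\[
\gamma(0)=v,\qquad\gamma'(0)=u',\qquad
\abs{\gamma(t)}\le Br\quad\text{for }\abs t\le r.
\]
Here $r=1$ in the polynomial case, and $r=1/24$ otherwise.
\end{lemma}

\begin{proof}
In the polynomial case $v=e_1^{\otimes d}$, and we take the product
\[
\gamma(t)=\bigl(e_1+t\,d^{-1/2}w\bigr)^{\otimes d},
\qquad w\perp e_1,\quad\abs w=1.
\]
Every $u'$ equals $\gamma'(0)$ for such a $w$, and
$\abs{\gamma(t)}^2=(1+\abs t^2/d)^d\le e$ for $\abs t\le1$.

In general we use a norm on $\mathfrak g$ adapted to $\lambda$. Write
$A=A_0+\sum_\alpha a_\alpha E_\alpha$, with $A_0$ in the Cartan subalgebra
and the sum taken over all roots. Set
\begin{gather*}
\lambda(A)=\lambda(A_0),\qquad
p(A)^2=\sum_\alpha\abs{(\lambda,\alpha)}\,\abs{a_\alpha}^2,\\
\norm A_\lambda=\abs A+p(A)+\abs{\lambda(A)}.
\end{gather*}
We claim that
\begin{equation}\label{e.algebra}
\norm{[A,A']}_\lambda\le2\norm A_\lambda\norm{A'}_\lambda.
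\end{equation}

We bound the three terms in turn. A self-adjoint $H\in\mathfrak g$ is
$G$-conjugate to an element of the Cartan subalgebra, so
$\operatorname{ad}H$ has operator norm at most $\sqrt2\,\abs H$. Write
$A=H_1+iH_2$ with $H_1,H_2$ self-adjoint. Since
$\abs A^2=\abs{H_1}^2+\abs{H_2}^2$, we get
\[
\abs{[A,A']}\le2\abs A\abs{A'}.
\]
For $p$ we follow the usual proof that $H^{1/2}\cap L^\infty$ is an algebra.
The isometric automorphism $\tau_s=\operatorname{Ad}\exp(isH_\lambda)$ fixes
$A_0$ and multiplies $E_\alpha$ by $e^{is(\lambda,\alpha)}$. Hence
\[
p(A)^2=\frac1{2\pi}\int_\R\abs{\tau_sA-A}^2\,\frac{ds}{s^2}.
\]
The identity
\[
\tau_s[A,A']-[A,A']=[\tau_sA-A,\tau_sA']+[A,\tau_sA'-A']
\]
now gives $p([A,A'])\le2p(A)\abs{A'}+2\abs Ap(A')$. Finally,
\[
\abs{\lambda([A,A'])}
=\Bigl|\sum_\alpha a_\alpha a'_{-\alpha}(\lambda,\alpha)\Bigr|
\le p(A)p(A').
\]
Adding the three bounds proves \eqref{e.algebra}.

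Let $M_k$ be the supremum of $\abs{\ip{A_1\cdots A_kv}{v}}$ over all
$A_1,\dots,A_k$ with $\norm{A_j}_\lambda\le1$, and let $M_0=1$. Split
$A_1=A^-+A^0+A^+$ into its negative, Cartan and positive parts. The part
$A^-$ contributes nothing, because $(A^-)^*v=0$. The part $A^0$ contributes
$\lambda(A_1)\ip{A_2\cdots A_kv}{v}$. Since $A^+v=0$,
\[
A^+A_2\cdots A_kv=\sum_{j=2}^kA_2\cdots[A^+,A_j]\cdots A_kv.
\]
As $\norm{A^+}_\lambda\le1$, the estimate \eqref{e.algebra} gives
$M_k\le(2k-1)M_{k-1}$. Hence
\begin{equation}\label{e.Mk}
M_k\le2^kk!.
\end{equation}

Write $u'=Zv$ with $Z=\sum_{\alpha\in\Phi}z_\alpha E_{-\alpha}$. Then
$p(Z)=\abs{u'}=1$ and $\lambda(Z)=0$, while $\abs Z\le\sqrt3$ by
\eqref{e.third}. So $\norm Z_\lambda=\norm{Z^*}_\lambda\le3$, and
\eqref{e.Mk} yields
\[
\abs{Z^kv}^2=\ip{(Z^*)^kZ^kv}{v}\le6^{2k}(2k)!\le\bigl(12^kk!\bigr)^2.
\]
The curve $\gamma(t)=\exp(tZ)v$ lies in $\mathcal C$. For $\abs t\le1/24$ it
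satisfies
\[
\abs{\gamma(t)}\le\sum_{k\ge0}(12\abs t)^k\le2=Br.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{e.bern}]
Write $u=av+a'u'$, where $\abs a^2+\abs{a'}^2=1$ and $u'$ is as in
Lemma~\ref{l.disc}. Let $\mu_u$ be the distribution of
$\gamma(t)/\abs{\gamma(t)}\in X$ when $t$ is uniform on the circle
$\abs t=r$. Since $r\le1$, Parseval's identity for the entire function
$f\circ\gamma$ gives
\begin{align*}
\abs{f(u)}^2&\le\abs{f(v)}^2+\abs{f(u')}^2\\
&\le\frac1{r^2}\int_0^{2\pi}\abs{f(\gamma(re^{i\theta}))}^2
\,\frac{d\theta}{2\pi}
\le B^2\int_X\abs f^2\,d\mu_u.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of \eqref{e.net}]
Let $\delta$ be the Riemannian distance on $\mathcal C$ induced by the
Euclidean structure of $V$. Every tangent space of $\mathcal C$ has the form
$gT$. So \eqref{e.bern}, applied to $f\circ g$, gives
\begin{equation}\label{e.lip}
\abs{f(x)-f(y)}\le B\norm f_\infty\,\delta(x,y),\qquad x,y\in\mathcal C.
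\end{equation}

Put $k=2D+2$. For $x\in X$ and $0<s<1$, the open $\delta$-ball $U(x,s)$ is
relatively compact in $\mathcal C$, and
\begin{equation}\label{e.ball}
\operatorname{Vol}U(x,s)\ge b\,s^k.
\end{equation}
This is the classical monotonicity estimate for minimal submanifolds. We
include the proof because we need it for intrinsic balls. A complex
submanifold is minimal, so the Laplacian of $\frac12\abs{y-x}^2$ on
$\mathcal C$ equals $k$. Write $\delta=\delta(x,\cdot)$ and
$I(s)=\int_{\mathcal C}(s-\delta)_+$, so that
$I'(s)=\operatorname{Vol}U(x,s)$. Integrate by parts, and use
$\abs{\nabla\delta}\le1$ and $\abs{y-x}\le\delta$, to get
\[
kI(s)=\int_{U(x,s)}\nabla\delta\cdot(y-x)
\le\int_{U(x,s)}\delta=sI'(s)-I(s).
\]
Hence $I(s)/s^{k+1}$ is nondecreasing. Its limit at $0$ is $b/(k+1)$, so
$I'(s)\ge(k+1)I(s)/s\ge bs^k$. This is \eqref{e.ball}.

Take $s=1/(4B)$, and let $Y$ be a maximal subset of $X$ whose points are at
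$\delta$-distance at least $2s$ from each other. Every point of $X$ is within
$2s$ of $Y$, so \eqref{e.lip} gives
\[
\norm f_\infty\le\max_Y\abs f+\tfrac12\norm f_\infty.
\]
The balls $U(y,s)$, $y\in Y$, are disjoint and lie in the Euclidean ball of
radius $1+s$ about the origin. By \eqref{e.ball} and \eqref{e.cone},
\[
\#Y\cdot s^k\le\Delta(1+s)^k.
\]
These two displays prove \eqref{e.net}.
\end{proof}

\begin{proof}[Proof of \eqref{e.sum}]
Put $\nu=n-1$ and
\[
\Lambda_k=\log\frac{N_{(k+1)d}}{N_d}
=\sum_{i=1}^{\nu}\log\Bigl(1+\frac{kd}{d+i}\Bigr).
\]
Each term increases with $d$. So in a lower bound for $\Lambda_k$ we may
replace $d$ by $m$, or by $48$. We first show that
\begin{equation}\label{e.binom}
4\log\binom Lk\le\Lambda_k,\qquad1\le k\le L.
\end{equation}

Suppose that $k\ge\nu/\sqrt m$, and replace $d$ by $m$. Since $m+i\le2\nu$,
each term is at least $\log(1+\sqrt m/2)\ge\frac14\log m$. Therefore
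$\Lambda_k\ge4L$, and \eqref{e.binom} follows from $\binom Lk\le2^L$.

Suppose instead that $y=\nu/k>\sqrt m\ge48^2$. Replace $d$ by $48$, and keep
only the terms with $48k\le i\le\nu$. Each of them is at least
$\log(1+24k/i)\ge16k/i$. Hence
\[
\Lambda_k\ge16k\log(y/48)\ge8k\log y.
\]
On the other hand $eL/k\le y\sqrt m\le y^2$, so
$\binom Lk\le(eL/k)^k\le y^{2k}$. This gives \eqref{e.binom} in the second
case.

Finally, replace $d$ by $m$ and keep the terms with $i\le m$, to get
$\Lambda_k\ge m\log(1+k/2)$. Together with \eqref{e.binom}, this yields
\[
\sum_{k=1}^L\binom Lk^2e^{-\Lambda_k}
\le\sum_{k=1}^Le^{-\Lambda_k/2}
\le\int_0^\infty\Bigl(1+\frac t2\Bigr)^{-m/2}dt
=\frac4{m-2}\le\frac1{64}.\qedhere
\]
\end{proof}

\end{document}
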